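\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\rb}{{\bar{r}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\intercal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bf A short proof of dimension free convergence for Gibbs samplers
  for Bayesian linear mixed models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convergence complexity analysis asks how the speed of a Markov chain Monte
Carlo algorithm changes when the data set grows.  \citet{jin:hobe:2022}
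answered this question for a two-block Gibbs sampler for a Bayesian linear
mixed model: under regularity conditions, the geometric convergence rate tends
to zero.  We give a short, self-contained proof of their theorem.  One linear
change of variables turns the Gaussian block into independent scalar updates.
In the new coordinates, the sampler contracts a weighted Euclidean distance on
the entire state space, so no coupling set and no matrix calculus are needed.
The argument also gives smaller prefactors and the explicit rate
$\mathcal{O}(q^{-1/2} + q/\sqrt{\rb})$, where $q$ is the number of groups and
$\rb$ is the average group size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a Markov chain Monte Carlo (MCMC) algorithm is useful in a large
Bayesian problem depends on how its convergence rate responds to growth in the
data.  Questions of this kind make up \textit{convergence complexity
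analysis}, and for samplers on continuous state spaces the answers have tended
to require long calculations.  Working with Wasserstein distance,
\citet{qin:hobe:2022a} proved that the rate of a Gibbs sampler for the
balanced one-way random effects model tends to zero as the data set grows.
\citet{jin:hobe:2022} extended this to unbalanced mixed models with a growing
number of covariates.  The purpose of this paper is to give a simple proof of
the latter result.  We start with the model and the sampler.

The data fall into $q$ groups of sizes $r_1,\dots,r_q$, and
\[
y_{ij} = x_{ij}^\T \beta + \eta_i + e_{ij} \,, \qquad i=1,\dots,q \,, \quad
j=1,\dots,r_i \,.
\]
Here $x_{ij} \in \R^p$ is known, and the variables $\eta_i \sim
\mathrm{N}(\mu,\lambda^{-1})$ and $e_{ij} \sim \mathrm{N}(0,\tau^{-1})$ are
mutually independent.  The prior is a product: it is flat in $\beta$ and
$\mu$, while $\lambda \sim \mathrm{Gamma}(a_1,b_1)$ and $\tau \sim
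\mathrm{Gamma}(a_2,b_2)$, with fixed positive shapes $a_1,a_2$ and rates
$b_1,b_2$.  Write $N = \sum_i r_i$ and $\rb = N/q$, and let $Y \in \R^N$
collect the responses.  Following \citet{jin:hobe:2022}, put $\eta_{00} =
\sqrt{q}\,\beta$, $\eta_0 = \sqrt{q}\,\mu$ and $\eta =
(\eta_{00}^\T,\eta_0,\eta_1,\dots,\eta_q)^\T \in \R^{p+q+1}$.  The posterior
density is then
\begin{equation}
  \label{eq:post}
  \pi(\eta,\lambda,\tau \,|\, Y) \propto \lambda^{q/2+a_1-1} \tau^{N/2+a_2-1}
  \exp \Big\{ -\lambda \Big( b_1 + \frac{S_1(\eta)}{2} \Big) - \tau \Big( b_2
  + \frac{S_2(\eta)}{2} \Big) \Big\} \,,
\end{equation}
where
\[
S_1(\eta) = \sum_{i=1}^q (\eta_i - \eta_0/\sqrt{q})^2 \,, \qquad
S_2(\eta) = \sum_{i=1}^q \sum_{j=1}^{r_i} (y_{ij} - x_{ij}^\T
\eta_{00}/\sqrt{q} - \eta_i)^2 \,.
\]
The chain of interest is the $\eta$-marginal of the two-block Gibbs sampler.
From the state $\eta$, it draws $(\lambda,\tau)$ from $\pi(\lambda,\tau \,|\,
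\eta,Y)$ and then draws the next state from $\pi(\,\cdot \,|\,
\lambda,\tau,Y)$.  We denote its transition kernel by $K$, and its invariant
distribution, the marginal posterior of $\eta$, by $\Pi$.

Geometric ergodicity of this chain for a fixed data set was studied by
\citet{roma:hobe:2012}.  For related hierarchical samplers,
\citet{rose:1995}, \citet{yang:rose:2023} and \citet{asco:zane:2024} bound
mixing times as the data grow, and \citet{davi:hobe:2021} prove that the rate
tends to zero in random effects models with known error variance.  The only
earlier proof we know of the theorem treated here is the original one.  It
couples two copies of the chain through common gamma and normal variables, and
bounds the resulting expansion separately on and off a coupling set.  A
general theorem of \citet{qin:hobe:2022a} then balances these two bounds
against a drift condition.  Most of the work goes into differentiating the
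conditional means and covariances, which involve matrix inverses and a matrix
square root.

We keep the coupling by common random variables and make two changes.  First,
we diagonalize $S_1$ and $S_2$ simultaneously, so that the Gaussian step is
given by one scalar formula.  This is a classical device, familiar from spline
smoothing \citep{demm:rein:1975}.  Second, we multiply Euclidean distance by a
simple weight, for which the sampler is contractive everywhere.  Weighting a
local Lipschitz constant is an idea of \citet{stei:1999}, and
\citet{madr:seze:2010} applied it to a Gibbs sampler for a normal mean and
variance.  Products of a distance and a drift function also appear in
\citet{hair:matt:sche:2011} and \citet{qin:hobe:2022b}.  Our contribution is
the choice of coordinates and weight for the mixed model, and the short
computation that they permit.  No result from these papers is used without
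proof.

Section~\ref{sec:back} collects three elementary facts about Markov chains.
In Section~\ref{sec:main} we state the theorem and deduce it from a conversion
condition, a drift condition and a contraction condition, which are verified
in Sections~\ref{sec:conversion}, \ref{sec:drift} and \ref{sec:contraction}.
The Appendix contains the linear algebra.

\section{Markov Chain Background}
\label{sec:back}

In this section $K$ is any Markov kernel on $\R^d$ with an invariant
probability measure $\Pi$, and $K^n_\theta$ is the law of the chain after $n$
steps from $\theta$.  For probability measures $\nu$ and $\nu'$, let
\[
\dtv(\nu,\nu') = \sup_E \, [\nu(E) - \nu'(E)] \qquad \mbox{and} \qquad
\dw(\nu,\nu') = \inf \E \norm{\zeta - \zeta'} \,,
\]
where $E$ ranges over Borel sets, $(\zeta,\zeta')$ ranges over couplings of
$\nu$ and $\nu'$, and $\norm{\cdot}$ is the Euclidean norm.  The
\textit{geometric convergence rate} $\rho_*$ is the infimum of those $\rho \in
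[0,1]$ for which $\dtv(K^n_\theta,\Pi) \le M(\theta) \rho^n$ holds for all
$\theta$ and $n$, with some finite function $M$.  A random mapping $f$
\textit{induces} $K$ if $f(\theta) \sim K_\theta$ for every $\theta$.

The following facts are standard.  Part (i) is the conversion device of
\citet{madr:seze:2010}, which rests on the one-shot coupling of
\citet{robe:rose:2002}.

\begin{lemma}
  \label{lem:general}
  Let $f$ induce $K$, and let $n \ge 1$.  Each hypothesis below is assumed for
  all $\theta$ and $\theta'$.
  \begin{enumerate}
  \item[(i)] If $\dtv(K_\theta,K_{\theta'}) \le c \norm{\theta-\theta'}$, then
    $\dtv(K^{n+1}_\theta,\Pi) \le c \, \dw(K^n_\theta,\Pi)$.
  \item[(ii)] If $\E \norm{f(\theta)}^2 \le \norm{\theta}^2/2 + c$, then $\int
    \norm{\theta}^2 \, \Pi(\df\theta) \le 2c$.
  \item[(iii)] If $\psi$ is a measurable function with $\psi(\theta,\theta')
    \ge \norm{\theta-\theta'}$ and $\E \, \psi(f(\theta),f(\theta')) \le \rho
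    \, \psi(\theta,\theta')$, then $\dw(K^n_\theta,\Pi) \le \rho^n \int
    \psi(\theta,\theta') \, \Pi(\df\theta')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Let $F_n$ be the composition of $n$ independent copies of $f$.

(i) For any coupling $(\zeta,\zeta')$ of $K^n_\theta$ and $\Pi$, and any Borel
set $E$,
\[
K^{n+1}_\theta(E) - \Pi(E) = \E [ K_\zeta(E) - K_{\zeta'}(E) ] \le c \, \E
\norm{\zeta-\zeta'} \,.
\]

(ii) By iteration, $\E \norm{F_n(\theta)}^2 \le 2^{-n} \norm{\theta}^2 + 2c$.
For $M>0$, invariance then gives
\[
\int \min\{\norm{\theta}^2, M\} \, \Pi(\df\theta) \le \int \min\{2^{-n}
\norm{\theta}^2 + 2c, M\} \, \Pi(\df\theta) \,.
\]
Let $n \to \infty$ and then $M \to \infty$.

(iii) If $\theta' \sim \Pi$ is independent of $F_n$, then
$(F_n(\theta),F_n(\theta'))$ couples $K^n_\theta$ and $\Pi$, and $\E \,
\psi(F_n(\theta),F_n(\theta')) \le \rho^n \, \E \, \psi(\theta,\theta')$.
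\end{proof}

\section{Main Result}
\label{sec:main}

We return to the Gibbs sampler.  Let $\bar{x}_i$ and $\bar{y}_i$ be the means
within group $i$, and let $\bar{y} = q^{-1} \sum_i \bar{y}_i$.  Let $X$ be the
$N \times p$ matrix with rows $x_{ij}^\T$, and let $\bar{X}$ be obtained from
$X$ by replacing each $x_{ij}$ with $\bar{x}_i$.  The starting point enters
the bounds through
\[
V(\eta) = \frac{1}{N} \sum_{i=1}^q \sum_{j=1}^{r_i} \big( \bar{y} - x_{ij}^\T
\eta_{00}/\sqrt{q} \big)^2 + \frac{\eta_0^2}{q} + \frac{1}{N} \sum_{i=1}^q r_i
(\eta_i + \bar{y} - \bar{y}_i)^2 \,.
\]
Consider a sequence of data sets indexed by $q$.  The conditions of
\citet{jin:hobe:2022} involve positive constants $m,k_1,k_2,\ell,\delta$ that
are free of $q$:
\begin{enumerate}
\item[$(B_1)$] $\max_i r_i \le m \min_i r_i$.
\item[$(B_2)$] For large $q$, $\lambda_{\min}(X^\T X - \bar{X}^\T \bar{X}) \ge
  k_1 N$ and $\lambda_{\max}(X^\T X) \le k_2 N$.
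\item[$(B_3)$] $\norm{Y}^2 \le \ell N$.
\item[$(B_4)$] $p = \mathcal{O}(q)$.
\item[$(B_5)$] $\rb/q^{2+\delta} \to \infty$.
\end{enumerate}
Here $\lambda_{\min}$ and $\lambda_{\max}$ denote extreme eigenvalues.  For
large $q$ the posterior is proper (see the Appendix).

\begin{theorem}[\citealp{jin:hobe:2022}]
  \label{thm:jh}
  Suppose that $(B_1)$--$(B_5)$ hold.  One can choose positive constants
  $C,C',L_0,q_0$ and a sequence $\rho = \rho(q) \to 0$ so that
  \[
  \dtv(K^n_\eta,\Pi) \le C q \rb^{3/2} \, \dw(K^{n-1}_\eta,\Pi) \le C' q^2
  \rb^{3/2} \big( V(\eta) + L_0 \big) \rho^{n-1}
  \]
  whenever $q \ge q_0$, $\eta \in \R^{p+q+1}$ and $n \ge 2$.
\end{theorem}

We prove a slightly stronger statement.  Put
\[
\eps = \frac{1}{\sqrt{q}} + \frac{q}{\sqrt{\rb}} \,.
\]

\begin{theorem}
  \label{thm:main}
  Suppose that $(B_1)$--$(B_4)$ hold and that $\rb/q^2 \to \infty$.  There are
  constants $C$ and $q_0$ such that, for $q \ge q_0$, $\eta \in \R^{p+q+1}$
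  and $n \ge 1$,
  \begin{align}
    \dtv(K^{n+1}_\eta,\Pi) & \le C \rb \sqrt{q} \; \dw(K^n_\eta,\Pi) \,,
    \label{eq:tv} \\
    \dw(K^n_\eta,\Pi) & \le C \sqrt{q} \, \big( V(\eta) + 1 \big) (C\eps)^n
    \,. \label{eq:w}
  \end{align}
  In particular, $\rho_* = \mathcal{O}(\eps)$.
\end{theorem}

\begin{remark}
  Condition $(B_5)$ implies $\rb/q^2 \to \infty$, and hence $\eps \to 0$.
  Since $\rb\sqrt{q} \le q\rb^{3/2}$ and $\sqrt{q} \le q$,
  Theorem~\ref{thm:jh} follows from Theorem~\ref{thm:main} with $L_0 = 1$, $C'
  = C^2$ and $\rho = C\eps$.
\end{remark}

From now on the hypotheses of Theorem~\ref{thm:main} are in force and $q$ is
large.  We write $a \lesssim b$ if $a \le Cb$ for a constant $C$ that depends
only on the hyperparameters and the constants in $(B_1)$--$(B_4)$.  Thus $C$
never depends on $q$, on the state, or on any random variable.  We write $a
\asymp b$ if $a \lesssim b \lesssim a$.  The next lemma, proved in the
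Appendix, supplies our coordinates.

\begin{lemma}
  \label{lem:diag}
  There are a linear bijection $\eta \mapsto \theta = (\theta_0,z) \in \R
  \times \R^{p+q}$, a vector $\hat{z} \in \R^{p+q}$, and non-negative numbers
  $S_0,\kappa_1,\dots,\kappa_{p+q}$ such that
  \[
  S_1(\eta) = \theta_0^2 + \sum_{j=1}^{p+q} \kappa_j z_j^2 \qquad \mbox{and}
  \qquad S_2(\eta) = S_0 + \rb \, \norm{z-\hat{z}}^2 \,.
  \]
  Moreover:
  \begin{enumerate}
  \item[(i)] for each $j$, either $\kappa_j = 0$ or $\kappa_j \asymp 1$;
  \item[(ii)] $S_0 \le \ell N$ and $\norm{\hat{z}}^2 \le \ell q$;
  \item[(iii)] $\norm{\theta}^2 \asymp \norm{\eta}^2 \lesssim q (V(\eta)+1)$.
  \end{enumerate}
\end{lemma}

This change of variables preserves $\dtv$ and alters $\dw$ by at most a
constant factor.  We may therefore regard $K$ and $\Pi$ as living on the space
of $\theta$.  Put $t = \rb\tau$ and
\[
A(\theta) = b_1 + \frac{1}{2} \Big( \theta_0^2 + \sum_j \kappa_j z_j^2 \Big)
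\,, \qquad
B(\theta) = \frac{b_2 + S_0/2}{\rb} + \frac{1}{2} \norm{z-\hat{z}}^2 \,.
\]
The exponent in \eqref{eq:post} becomes $-\lambda A(\theta) - t B(\theta)$.
Given $\theta$, the variables $\lambda$ and $t$ are independent gammas with
rates $A(\theta)$ and $B(\theta)$.  Given $(\lambda,t)$, the coordinates of
$\theta$ are independent normals.  So let
\[
J_1 \sim \mathrm{Gamma}(q/2+a_1,1) \,, \quad J_2 \sim
\mathrm{Gamma}(N/2+a_2,1) \,, \quad \xi_0 \sim \mathrm{N}(0,1) \,, \quad \xi
\sim \mathrm{N}_{p+q}(0,I)
\]
be independent.  Then $K$ is induced by the random mapping $f(\theta) =
(\tilde{\theta}_0,\tilde{z})$ given by
\begin{equation}
  \label{eq:map}
  \lambda = \frac{J_1}{A(\theta)} \,, \qquad t = \frac{J_2}{B(\theta)} \,,
  \qquad \tilde{\theta}_0 = \frac{\xi_0}{\sqrt{\lambda}} \,, \qquad
  \tilde{z}_j = \frac{t \hat{z}_j}{t + \lambda\kappa_j} +
  \frac{\xi_j}{\sqrt{t + \lambda\kappa_j}} \,.
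\end{equation}
Our weight and weighted distance are
\[
W(\theta) = 1 + \frac{\norm{z}}{\sqrt{q}} \qquad \mbox{and} \qquad
\psi(\theta,\theta') = \norm{\theta-\theta'} \, \max\{W(\theta),W(\theta')\}
\,.
\]
By Lemma~\ref{lem:diag} and direct differentiation,
\begin{gather}
  1 \lesssim A \lesssim 1 + \norm{\theta}^2 \,, \qquad 1/\rb \lesssim B
  \lesssim q W^2 \,, \label{eq:size} \\
  \norm{\nabla \log A} \lesssim A^{-1/2} \,, \qquad \norm{\nabla \log B}
  \lesssim B^{-1/2} \,. \label{eq:grad}
\end{gather}
All of the randomness in $f$ will be controlled by the single variable
\[
R = \max \Big\{ 1, \; \xi_0^2, \; \frac{\norm{\xi}^2}{q}, \; \frac{J_1}{q}, \;
\frac{q}{J_1}, \; \frac{N}{J_2} \Big\} \,.
\]
A $\mathrm{Gamma}(a,1)$ variable has third moment $a(a+1)(a+2)$ and, if $a>3$,
inverse third moment $[(a-1)(a-2)(a-3)]^{-1}$.  Since $\xi_0^2/2$ and
$\norm{\xi}^2/2$ are gamma variables with shapes $1/2$ and $(p+q)/2 \lesssim
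q$, we have $\E R^3 \lesssim 1$ for $q \ge 8$.  Also, \eqref{eq:size} and $N =
q\rb$ give
\begin{equation}
  \label{eq:prec}
  \lambda \lesssim qR \qquad \mbox{and} \qquad \frac{1}{t} \lesssim \frac{R \,
  W(\theta)^2}{\rb} \,.
\end{equation}

The theorem rests on the following three statements, which hold for all
$\theta$ and $\theta'$.  They concern conversion, drift and contraction, in
that order.

\begin{proposition}
  \label{prop:conversion}
  $\dtv(K_\theta,K_{\theta'}) \lesssim \rb\sqrt{q} \, \norm{\theta-\theta'}$.
\end{proposition}

\begin{proposition}
  \label{prop:drift}
  $W(f(\theta)) \lesssim R \, \big( 1 + W(\theta)/\sqrt{\rb} \, \big)$ and
  $\norm{f(\theta)} \lesssim R \, \big( \sqrt{q} + \eps\norm{\theta} \big)$.
\end{proposition}

\begin{proposition}
  \label{prop:contraction}
  $\psi(f(\theta),f(\theta')) \lesssim R^3 \eps \, \psi(\theta,\theta')$.
\end{proposition}

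\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:conversion} and Lemma~\ref{lem:general}(i) give
\eqref{eq:tv}.

By Proposition~\ref{prop:drift}, $\E\norm{f(\theta)}^2 \lesssim q + \eps^2
\norm{\theta}^2$.  Since $\eps \to 0$, Lemma~\ref{lem:general}(ii) applies for
large $q$ and shows that $\int \norm{\theta'}^2 \, \Pi(\df\theta') \lesssim
q$.  With $s = \norm{\theta} + \norm{\theta'}$, we have $\psi(\theta,\theta')
\le s + s^2/\sqrt{q} \le \sqrt{q} + 2s^2/\sqrt{q}$.  Hence, by
Lemma~\ref{lem:diag}(iii),
\[
\int \psi(\theta,\theta') \, \Pi(\df\theta') \lesssim \sqrt{q} \, \big( 1 +
\norm{\theta}^2/q \big) \lesssim \sqrt{q} \, \big( V(\eta) + 1 \big) \,.
\]
Taking expectations in Proposition~\ref{prop:contraction} verifies the
hypothesis of Lemma~\ref{lem:general}(iii) with $\rho \lesssim \eps$, and
\eqref{eq:w} follows.
\end{proof}

\section{Conversion Condition: Proof of Proposition~\ref{prop:conversion}}
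\label{sec:conversion}

Let $h_b$ be the $\mathrm{Gamma}(a,b)$ density, and let $J \sim
\mathrm{Gamma}(a,1)$.  The derivative of $h_b(x)$ with respect to $\log b$ is
$(a - bx) h_b(x)$, and its $L^1$ norm is $\E|a - J| \le \sqrt{a}$.  Therefore
\[
\int_0^\infty |h_b(x) - h_{b'}(x)| \, \df x \le \sqrt{a} \, |\log b - \log b'|
\,.
\]
The next state depends on $\theta$ only through the independent gamma
variables $\lambda$ and $t$.  As in \citet{jin:hobe:2022}, we may thus bound
$\dtv(K_\theta,K_{\theta'})$ by the sum of two distances between gamma laws:
\[
\dtv(K_\theta,K_{\theta'}) \lesssim \sqrt{q} \, |\log A(\theta) - \log
A(\theta')| + \sqrt{N} \, |\log B(\theta) - \log B(\theta')| \,.
\]
By \eqref{eq:size} and \eqref{eq:grad}, $\norm{\nabla \log A} \lesssim 1$ and
$\norm{\nabla \log B} \lesssim \sqrt{\rb}$.  Since $\sqrt{N\rb} =
\rb\sqrt{q}$, the result follows. \qed

\section{Drift Condition: Proof of Proposition~\ref{prop:drift}}
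\label{sec:drift}

From \eqref{eq:map}, \eqref{eq:size} and \eqref{eq:prec},
\[
\norm{\tilde{z}} \le \norm{\hat{z}} + \frac{\norm{\xi}}{\sqrt{t}} \lesssim
\sqrt{q} \, \Big( 1 + \frac{R \, W(\theta)}{\sqrt{\rb}} \Big) \,, \qquad
|\tilde{\theta}_0| = |\xi_0| \sqrt{\frac{A(\theta)}{J_1}} \lesssim \frac{R \,
(1 + \norm{\theta})}{\sqrt{q}} \,.
\]
The first bound gives the claim about $W(f(\theta))$.  The two together give
the claim about $\norm{f(\theta)}$, because $\sqrt{q} \, W(\theta) \le
\sqrt{q} + \norm{\theta}$, and $\rb^{-1/2}$ and $q^{-1/2}$ are both at most
$\min\{1,\eps\}$. \qed

\section{Contraction Condition: Proof of Proposition~\ref{prop:contraction}}
\label{sec:contraction}

Fix $(J_1,J_2,\xi_0,\xi)$.  We first show that the Jacobian matrix of $f$ has
operator norm
\begin{equation}
  \label{eq:lip}
  \norm{\nabla f(\theta)} \lesssim R^2 \bigg( \frac{1}{\sqrt{q}} + \min \Big\{
  \sqrt{q}, \; \frac{q \, W(\theta)}{\sqrt{\rb}} \Big\} \bigg) \,.
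\end{equation}
Put $\omega_j = \lambda\kappa_j/(t+\lambda\kappa_j)$ and $\sigma_j =
(t+\lambda\kappa_j)^{-1/2}$, so that $\tilde{z}_j = (1-\omega_j)\hat{z}_j +
\sigma_j\xi_j$.  Then
\[
\lambda \frac{\partial \tilde{z}_j}{\partial \lambda} = -\omega_j \Big[
(1-\omega_j)\hat{z}_j + \frac{\sigma_j\xi_j}{2} \Big] \,, \qquad
t \frac{\partial \tilde{z}_j}{\partial t} = (1-\omega_j) \Big[
\omega_j\hat{z}_j - \frac{\sigma_j\xi_j}{2} \Big] \,,
\]
and $\lambda \, \partial\tilde{\theta}_0/\partial\lambda =
-\xi_0/(2\sqrt{\lambda})$.  We always have $\sigma_j \le t^{-1/2}$, and
Lemma~\ref{lem:diag}(i) gives $\sigma_j \lesssim \lambda^{-1/2}$ whenever
$\omega_j \ne 0$.  Let $\omega = \max_j \omega_j$.  The chain rule,
\eqref{eq:grad} and $\norm{\hat{z}} \lesssim \sqrt{q}$ yield
\[
\norm{\nabla f(\theta)} \lesssim \frac{1}{\sqrt{A}} \bigg[
\frac{|\xi_0|}{\sqrt{\lambda}} + \omega \Big( \sqrt{q} +
\frac{\norm{\xi}}{\sqrt{\lambda}} \Big) \bigg] + \frac{1}{\sqrt{B}} \bigg[
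\omega\sqrt{q} + \frac{\norm{\xi}}{\sqrt{t}} \bigg] \,.
\]
Now $\omega \le 1$ and $\omega \le \sqrt{\omega} \lesssim \sqrt{\lambda/t}$.
Use the second of these bounds in the last bracket, together with $\lambda A =
J_1$, $tB = J_2$, $A \gtrsim 1$ and $\lambda \lesssim qR$:
\[
\norm{\nabla f(\theta)} \lesssim \frac{|\xi_0|}{\sqrt{J_1}} + \omega \Big(
\sqrt{q} + \frac{\norm{\xi}}{\sqrt{J_1}} \Big) + \frac{\sqrt{q\lambda} +
\norm{\xi}}{\sqrt{J_2}} \lesssim R \bigg( \frac{1}{\sqrt{q}} + \omega\sqrt{q}
+ \sqrt{\frac{q}{\rb}} \bigg) \,.
\]
By \eqref{eq:prec}, $\omega \lesssim R \min\{1, W(\theta)\sqrt{q/\rb}\}$.
Since $\sqrt{q/\rb}$ is no larger than the minimum in \eqref{eq:lip}, this
proves \eqref{eq:lip}.

Now let $H = \max\{W(\theta),W(\theta')\} \ge 1$.  The function $W$ is convex,
so $W \le H$ on the segment from $\theta$ to $\theta'$.  Integrate
\eqref{eq:lip} along this segment, and use Proposition~\ref{prop:drift} to
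bound $W(f(\theta))$ and $W(f(\theta'))$.  This gives
\begin{align*}
\psi(f(\theta),f(\theta')) & \lesssim R^3 \Big( 1 + \frac{H}{\sqrt{\rb}} \Big)
\bigg( \frac{1}{\sqrt{q}} + \min \Big\{ \sqrt{q}, \; \frac{qH}{\sqrt{\rb}}
\Big\} \bigg) \norm{\theta-\theta'} \\
& \le R^3 \bigg( \frac{2H}{\sqrt{q}} + \frac{qH}{\sqrt{\rb}} +
\frac{H\sqrt{q}}{\sqrt{\rb}} \bigg) \norm{\theta-\theta'} \\
& \le 2 R^3 \eps \, \psi(\theta,\theta') \,.
\end{align*}
In the second line, the minimum was replaced by $qH/\sqrt{\rb}$ where it
multiplies $1$, and by $\sqrt{q}$ where it multiplies $H/\sqrt{\rb}$. \qed

\bigskip

\noindent{\LARGE \bf Appendix}
\appendix

\section{Proof of the Supporting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
Let $u = (\eta_1,\dots,\eta_q)^\T$, let $\bar{u}$ be the average of its
entries, and let $\gamma = (\eta_{00},u) \in \R^{p+q}$.  Let $Z$ be the $N
\times q$ matrix of group indicators.  Define a matrix $D$ and an orthogonal
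projection $P$ by
\[
D\gamma = X\eta_{00}/\sqrt{q} + Zu \qquad \mbox{and} \qquad P\gamma = (0, \, u
- \bar{u} 1_q) \,,
\]
and put $\theta_0 = \eta_0 - \sqrt{q}\,\bar{u}$.  Then
\[
S_1(\eta) = \theta_0^2 + \gamma^\T P \gamma \qquad \mbox{and} \qquad S_2(\eta)
= \norm{Y - D\gamma}^2 \,.
\]
Since $|\theta_0 - \eta_0| \le \norm{\gamma}$, we have
$\norm{(\theta_0,\gamma)} \asymp \norm{\eta}$.

We claim that $\norm{D\gamma}^2 \asymp \rb\norm{\gamma}^2$.  By $(B_1)$ and
$(B_2)$,
\[
\norm{Zu}^2 \asymp \rb\norm{u}^2 \qquad \mbox{and} \qquad
\norm{X\eta_{00}/\sqrt{q}}^2 \asymp \rb\norm{\eta_{00}}^2 \,,
\]
which gives the upper bound.  Subtracting group means is an orthogonal
projection of $\R^N$, and it sends $D\gamma$ to
$(X-\bar{X})\eta_{00}/\sqrt{q}$.  As $(X-\bar{X})^\T(X-\bar{X}) = X^\T X -
\bar{X}^\T\bar{X}$, condition $(B_2)$ gives $k_1\rb\norm{\eta_{00}}^2 \le
\norm{D\gamma}^2$.  It follows that $\sqrt{\rb}\,\norm{u} \lesssim
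\norm{D\gamma} + \norm{X\eta_{00}/\sqrt{q}} \lesssim \norm{D\gamma}$, and the
claim holds.

Thus every eigenvalue of $G = D^\T D/\rb$ is $\asymp 1$.  Choose an orthogonal
matrix $Q$ with
\[
G^{-1/2} P G^{-1/2} = Q^\T \mathrm{diag}(\kappa_1,\dots,\kappa_{p+q}) \, Q \,,
\]
and set $z = QG^{1/2}\gamma$.  Then $\norm{\theta} \asymp \norm{\eta}$,
$\gamma^\T P\gamma = \sum_j \kappa_j z_j^2$ and $\norm{D\gamma}^2 =
\rb\norm{z}^2$.  Let $\hat{\gamma}$ minimize $\norm{Y-D\gamma}^2$, let $S_0$
be the minimum, and put $\hat{z} = QG^{1/2}\hat{\gamma}$.  Pythagoras' theorem
gives $S_2(\eta) = S_0 + \rb\norm{z-\hat{z}}^2$.

(i) The matrices $(G^{-1/2}P)(PG^{-1/2})$ and $PG^{-1}P$ have the same
eigenvalues.  A unit eigenvector $w$ of $PG^{-1}P$ with non-zero eigenvalue
satisfies $Pw = w$, so that eigenvalue equals $w^\T G^{-1} w \asymp 1$.

(ii) Taking $\eta = 0$ shows that $S_0 + \rb\norm{\hat{z}}^2 = \norm{Y}^2 \le
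\ell N$.

(iii) It remains to bound $\norm{\eta}^2$.  The three terms of $V$ give,
respectively,
\[
\norm{\eta_{00}}^2 \lesssim qV(\eta) + q\bar{y}^2 \,, \qquad \eta_0^2 \le
qV(\eta) \,, \qquad \norm{u}^2 \lesssim qV(\eta) + \sum_{i=1}^q (\bar{y}_i -
\bar{y})^2 \,.
\]
Finally, $q\bar{y}^2 + \sum_i (\bar{y}_i - \bar{y})^2 = \sum_i \bar{y}_i^2 \le
\norm{Y}^2/\min_i r_i \le m\ell q$.
\end{proof}

The lemma also shows that the posterior is proper.  The integral of
$\exp\{-\lambda A(\theta) - tB(\theta)\}$ over $\theta$ is at most a multiple
of $\lambda^{-1/2} t^{-(p+q)/2} \exp(-b_1\lambda - b_2t/\rb)$.  Its product
with $\lambda^{q/2+a_1-1} t^{N/2+a_2-1}$ is integrable, because $q \ge 1$ and
the injectivity of $D$ forces $N \ge p+q$.

\end{document}
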